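# Values and Limit-Sure Winning in Concurrent Reachability Games with a Stack

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-player concurrent stochastic games played on a stack, also known as 1-exit recursive games or stochastic BPA games. The first player wants to bring a target symbol to the top of the stack. Two basic questions are whether one can decide that the value of the game is 1, and whether one can approximate this value. Both are understood when the objective is to empty the stack. For reachability, the first was left open even with a single player, and we know of no algorithm for the second.

We answer both questions positively. Value 1 is decidable in polynomial time with one player, in NP ∩ coNP for turn-based games, and in polynomial space for concurrent games. In all these games, the value can be approximated to any precision and almost-optimal strategies can be computed.

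The proofs adapt the local-to-global approach of Bordais, Bouyer and Le Roux to infinite state spaces. Each stack symbol is a game form, and the stack beneath it is its environment. We examine one value at a time, check each game form in its own environment, and assemble these checks into a semi-algebraic bound for the whole game.

## 1 Introduction

**Stochastic games on a stack.** Recursive programs with random choices and two competing controllers are modelled by 1-exit recursive stochastic games [10, 11], or equivalently by stochastic BPA games [5, 6]. A configuration is a stack of symbols, and the top symbol carries a table. Player A picks a row while Player B picks a column, both possibly at random. The selected cell determines the word that replaces the symbol. Player A wins as soon as a target symbol is on top. She loses if the stack becomes empty or if the play lasts forever.

Here is an example, in which $\Lambda$ is the empty word and the top of the stack is on the left. The symbol $\top$ is the target and $\bot$ is always replaced by itself. The symbol $Y$ is replaced by $\top$ or by $\Lambda$, each with probability $1/2$. The symbol $X$ carries Table 1.

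| | $b_1$ | $b_2$ |
|---|---|---|
| $a_1$ | $X$ | $XY$ |
| $a_2$ | $XY$ | $\bot$ |
| $a_3$ | $\Lambda$ | $\Lambda$ |

*Table 1. The local interaction at $X$. The first two rows have the shape of the hide-or-run game [7].*

**Values and limit-sure winning.** The *value* of a stack is the supremum of the winning probabilities that Player A can guarantee from it. She wins *limit-surely* if the value is 1, and *almost-surely* if one strategy guarantees probability 1.

In the example, suppose that she plays $a_2$ with a small probability $p>0$ and $a_1$ otherwise, until $n$ copies of $Y$ have been pushed, and then plays $a_3$. She wins with probability at least $(1-p)^n(1-2^{-n})$, so $X$ has value 1. She cannot win almost-surely, because only finitely many copies of $Y$ are ever available. Her good strategies consult an unbounded part of the stack. This already happens with one player, and it is why the finite equation systems used for termination do not apply.

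**Contributions.** For the objective of emptying the stack, Etessami and Yannakakis showed that values can be compared with rationals in polynomial space, even in concurrent games [10, 11]. They also showed that, with several exits, even approximating the value is impossible [11]. Almost-sure reachability is decidable in polynomial time with one player [5] and in NP ∩ coNP for turn-based games [6]. Reachability has been analysed in branching processes and games [8, 9], where all symbols evolve in parallel, but these results do not carry over to stacks. The decidability of limit-sure reachability on a stack is recorded as open in [9], already for one maximizing player. To our knowledge it has remained open, as has the approximation of the value.

Our method comes from Bordais, Bouyer and Le Roux [3, 4], who work on finite graphs. They place a single game form in an environment that divides its outcomes into loops and exits. They then show that what is checked in such one-state games survives when game forms are assembled. Their proofs treat one value slice at a time, with an error margin that depends on the slice. On a stack there may be infinitely many slices, and loops can multiply. Our results are the following.

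1. Inequalities checked at individual game forms assemble into upper bounds on the value of every stack (Lemma 6). A finite-dimensional condition captures the case where Player B profits from multiplying loops (Lemmas 10 and 11).
2. Semi-algebraic upper bounds come arbitrarily close to the value (Theorem 12). Hence the value and almost-optimal strategies can be computed (Theorem 13).
3. Limit-sure reachability is decidable: in P with one player, in NP ∩ coNP for turn-based games, and in PSPACE in general (Theorem 17).

Several classical ideas also enter. Certificates that have slack whenever the value changes go back to Everett [12], and Puiseux expansions to Bewley and Kohlberg [1]. Taking the infimum of a class of upper bounds and then lowering it locally is Perron's method [13]. One of our lowering steps resembles the deflation of end components in [15]. The rankings of Section 6 combine progress measures [14] with the support conditions of [7].

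## 2 Game Forms

We write $\mathrm{Dist}(O)$ for the set of probability distributions on a finite set $O$.

**Definition 1 (Game form).** A *game form* over $O$ is a triple $\langle A,B,p\rangle$, where $A$ (the rows) and $B$ (the columns) are non-empty finite sets and $p:A\times B\to\mathrm{Dist}(O)$. It is *turn-based* if $|A|=1$ or $|B|=1$.

A valuation $z\in\mathbb R^O$ yields the matrix game with entries $\sum_\alpha p(i,j)(\alpha)\,z(\alpha)$, in which Player A maximizes. We write $\mathrm{val}(z)$ for its value and call its mixed actions *GF-strategies*. The map $\mathrm{val}$ is non-decreasing and semi-algebraic, and it satisfies $\mathrm{val}(\lambda z+c)=\lambda\,\mathrm{val}(z)+c$ for $\lambda>0$. In particular it is 1-Lipschitz for the supremum norm.

## 3 Concurrent Stack Games

**Definition 2 (Stack game).** A *stack game* consists of a finite alphabet $\Gamma$, a set $T\subseteq\Gamma$ of targets and, for each $\gamma\notin T$, a game form with rational probabilities over the set $O$ of words of length at most 2. The value map of this game form is denoted $\mathrm{val}_\gamma$.

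From a stack $\gamma w$ with $\gamma\notin T$, the players choose their actions, an outcome $\alpha$ is drawn, and the play moves to $\alpha w$. Player A wins if a stack in $T\Gamma^*$ is reached. Strategies may be randomized and may depend on the whole history.

The game is *turn-based* if all its game forms are. It has *one player* if they all have a single row, or all have a single column. Longer outcomes can be split using fresh symbols. A regular set of target stacks can be handled by annotating each symbol with the state of a deterministic automaton that reads the stack from the bottom.

The stack beneath a symbol matters only through its value $u$, which we regard as the *environment* of the symbol. We describe each symbol by its response to all environments.

**Definition 3 (Families and bounds).** A *family* $g=(g_\gamma)_{\gamma\in\Gamma}$ consists of non-decreasing 1-Lipschitz maps $[0,1]\to[0,1]$. We set $g_\Lambda=\mathrm{id}$ and $g_{\gamma w}=g_\gamma\circ g_w$. **Arguments larger than 1 are read as 1.** The family $\Phi(g)$ is defined by
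$$\Phi(g)_\gamma(u)=\begin{cases}1&\text{if }\gamma\in T,\\ \mathrm{val}_\gamma\big(\alpha\mapsto g_\alpha(u)\big)&\text{otherwise.}\end{cases}$$
A family $g$ is a *bound* if $\Phi(g)\le g$. We write $\|g-g'\|=\max_{\alpha\in O}\sup_u|g_\alpha(u)-g'_\alpha(u)|$.

Note that $u-g_\gamma(u)$ is non-decreasing in $u$ for every family $g$.

**Proposition 4 (Proof in Appendix A).** *The operator $\Phi$ has a fixed point $f$ that lies below every bound. The game from a stack $w$ has the value $\chi(w)=f_w(0)$, which is the increasing limit of the values $\chi_n(w)$ of winning within $n$ steps. If $g$ is a bound, Player B holds Player A to $g_w(0)$ from every $w$ by playing, at each stack $\gamma w'$, an optimal GF-strategy for $\alpha\mapsto g_{\alpha w'}(0)$.*

In the example, $f_\bot=0$, $f_Y(u)=(1+u)/2$ and $f_X=1$. Lower estimates of the value are given by the $\chi_n$. The whole difficulty is to find upper estimates.

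## 4 From Local Inequalities to Global Bounds

### 4.1 Assembling patches

**Definition 5 (Patch).** A *patch* on a symbol $\gamma$ is a non-decreasing 1-Lipschitz map $q:[t_0,t_1]\to[0,1]$, where $0\le t_0\le t_1\le1$. It is extended to $[0,1]$ with slope 0 on the left and slope 1 on the right. The *point patch* $(\gamma,t,c)$ is the case $t_0=t_1=\min(t,1)$ and $q(t_0)=c$. *Applying* finitely many patches to a family $g$ means replacing each $g_\gamma$ by its minimum with the extended patches on $\gamma$.

**Lemma 6 (Assembly).** *Let $g'$ be obtained by applying finitely many patches to a bound $g$. Suppose that every patch $q$, on a symbol $\gamma$, satisfies $\Phi(g')_\gamma\le q$ on its own interval $[t_0,t_1]$. Then $g'$ is a bound.*

*Proof.* We have $\Phi(g')\le\Phi(g)\le g$. The map $\Phi(g')_\gamma$ is non-decreasing and 1-Lipschitz, so it lies below the whole extension of each patch on $\gamma$. ∎

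For a point patch, the condition concerns one game form in one environment. Patches may rely on each other circularly.

### 4.2 The semi-algebraic envelope

Let $\mathcal S$ be the set of semi-algebraic bounds, with real coefficients allowed, and let $h$ be its pointwise infimum. The set $\mathcal S$ contains the constant family 1 and is closed under finite minima. All its members are 1-Lipschitz, so $h$ is a family and a uniform limit of members of $\mathcal S$. Moreover $h$ is a bound, since $\Phi(h)\le\Phi(g)\le g$ for all $g\in\mathcal S$. Thus $f\le h$, and we shall prove that $f=h$.

A symbol that changes the value of its environment also damps any error in that value.

**Lemma 7 (Proof in Appendix B.1).** *Let $k$ be $f$ or $h$, and let $u\in[0,1]$.*

1. *For all $\gamma$, we have $1-k_\gamma(u)\ge(1-u)(1-k_\gamma(0))$.*
2. *If some letter $\beta$ of $\alpha\in O$ satisfies $k_\beta(u)\ne u$, then $k_\alpha(u+\omega)<k_\alpha(u)+\omega$ for all $\omega>0$.*

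The other symbols can be pushed any number of times without damping, so we cannot afford any error on them. The next lemma provides this exactness.

**Lemma 8 (Proof in Appendix B.2).** *For all $\delta\in\Gamma$, $x\ge0$ and $\omega>0$, there is $g\in\mathcal S$ with $g_\delta(x+\omega)\le h_\delta(x)+\omega$.*

### 4.3 Loops that leak

Point patches are not enough. Let $Z$ be replaced by $ZZ$ with probability $2/3$ and by $\Lambda$ otherwise, so that $f_Z(u)=u/2$. No piecewise linear bound with slopes 0 and 1 has $g_Z(1)<1$. Indeed, $g_Z$ would be constant just to the right of its largest fixed point $u$, whereas $\Phi(g)_Z(u+y)=u+y/3$ there. We need a tool that accounts for plays lost in a growing stack.

Given $N\subseteq\Gamma\setminus T$, we call the outcomes in $N^*$ *loops* and all other outcomes *exits*. For $s\in[0,1]^N$ and a loop $\alpha$, let $s_\alpha$ be the product of the $s_\beta$ over the letters of $\alpha$, with $s_\Lambda=1$.

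**Definition 9 (Leaky symbols).** Let $e$ be a real valuation of the exits. A symbol $\gamma_0\in N$ is *$(N,e)$-leaky* if, for arbitrarily small $x>0$, there is $s\in[0,1]^N$ with $s_{\gamma_0}<1$ and
$$\mathrm{val}_\gamma\left(\alpha\mapsto\begin{cases}x\,s_\alpha&\text{if $\alpha$ is a loop}\\ e(\alpha)&\text{if $\alpha$ is an exit}\end{cases}\right)\le x\,s_\gamma\qquad\text{for all }\gamma\in N.\tag{1}$$

Leakiness is preserved when $e$ is decreased or multiplied by a positive constant. Without exits, (1) says that $s$ is a pre-fixed point of the termination system of [10]. The first lemma below extracts leakiness from $f$, and the second turns it into a patch.

**Lemma 10 (Proof in Appendix B.3).** *Let $a\in[0,1)$ and suppose that $f_\gamma(a)=a$ for all $\gamma\in N$. Let $\gamma_0\in N$ satisfy $f_{\gamma_0}(u)<u$ for all $u\in(a,1]$. Then, for every $\mu\in(0,1)$, the symbol $\gamma_0$ is $(N,e)$-leaky for $e(\alpha)=f_\alpha(a)-a-\mu$.*

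**Lemma 11 (Proof in Appendix B.4).** *If $\gamma_0$ is $(N,e)$-leaky, there is $\kappa_0>0$ with the following property. Let $0<\kappa\le\kappa_0$ and $0\le c\le1-\kappa$. Let $g$ be a bound with $g_\alpha(c+\kappa)\le c+e(\alpha)$ for every exit $\alpha$. Then there is a bound $g'$ with $g'_{\gamma_0}(c+\kappa)<c+\kappa$, and $g'$ is semi-algebraic if $g$ is.*

## 5 Playing Almost-Optimally

Fix a value $a\in[0,1)$. Infinitely many stacks may have value at most $a$, but each symbol has one environment that is the hardest for Player B. We set
$$P_a=\{\gamma: f_\gamma(0)\le a\},\qquad r_\gamma=\max\{u\in[0,1]: f_\gamma(u)\le a\}\quad(\gamma\in P_a).\tag{2}$$
No target belongs to $P_a$. The finitely many game forms $\gamma\in P_a$, each placed in its environment $r_\gamma$, represent the whole slice. In particular, the numbers $f_\alpha(r_\gamma)$ form a finite set, so an outcome either has value exactly $a$ or differs from $a$ by a fixed amount.

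**Theorem 12 (Proof in Appendix C.1).** *We have $h=f$. That is, for every $\varepsilon>0$, some semi-algebraic bound is $\varepsilon$-close to $f$.*

*Proof sketch.* If $h\neq f$, we distort $f$ by the least strictly concave map, from a fixed one-parameter collection, that makes it dominate $h$. The two then touch at some value $a$. Outcomes that leave the slice of $a$ have slack, by concavity. This slack pays for a point patch on each symbol of $P_a$, which rules out contact at symbols with $r_\gamma\ne a$. A symbol at which contact remains must be leaky, and Lemma 11 rules out this case too. ∎

Whether a semi-algebraic family is a bound can be decided, which gives our first algorithm.

**Theorem 13 (Proof in Appendix C.2).** *Given a stack game, a stack $w$ and a rational $\varepsilon>0$, one can compute a rational $v$ with $v\le\chi(w)\le v+\varepsilon$, together with $\varepsilon$-optimal strategies from $w$ for both players.*

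## 6 Winning Limit-Surely

Approximation alone cannot confirm that a value is 1. For this we classify symbols by their behaviour in environments close to 1.

**Definition 14 (Grades).** The *grade* of $\gamma$ is:

- 0 if $f_\gamma(1)<1$;
- 1 if $f_\gamma(1)=1$ and $f_\gamma(u)=u$ for some $u<1$;
- 2 if $f_\gamma(u)>u$ for all $u<1$, and $f_\gamma(0)<1$;
- 3 if $f_\gamma(0)=1$.

These cases are exclusive and exhaustive, because $u-f_\gamma(u)$ is non-decreasing. In our examples, $\bot$ and $Z$ have grade 0, $Y$ has grade 2, and $X$ has grade 3.

By Lemma 7(1), $f_\gamma(u)=1$ if and only if $\gamma$ has grade 3, or $u=1$ and $\gamma$ has positive grade. Therefore *$\chi(w)=1$ if and only if $w$ contains a symbol of grade 3 with only symbols of positive grade above it*. It remains to compute the grades.

An *estimate* is a map $\pi:\Gamma\to\{0,1,2,3\}$ that is everywhere at least the grade. We start from the constant estimate 3 and lower it by two rules.

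For $n\in\{1,2,\dots,\infty\}$, let $\pi_\gamma(n)$ be $1$, $n$, $n+1$ or $\infty$ according as $\pi(\gamma)$ is $0$, $1$, $2$ or $3$. These maps extend to words by composition. The number $n$ stands for a losing probability of at least $\theta^n$, for a small constant $\theta$.

### 6.1 The ranking rule

Let $K=|\Gamma|\cdot|O|+1$. A *ranking* is a map $\rho:\Gamma\to\{0,1,\dots,K,\infty\}$ that vanishes on $T$. It defines non-decreasing maps
$$\pi^\rho_\gamma(n)=\begin{cases}\min(K,\pi_\gamma(n))&\text{if }n\le\rho(\gamma),\\ \pi_\gamma(n)&\text{otherwise,}\end{cases}$$
which also extend to words by composition.

A symbol $\gamma$ with $\rho(\gamma)>0$ *passes* if there is a non-empty set $B'$ of columns such that the following holds for each row $i$. Consider the numbers $\pi^\rho_\alpha(\rho(\gamma))$, where $\alpha$ ranges over the outcomes that have positive probability in some cell $(i,j)$ with $j\in B'$. Then either all these numbers are at most $K$, or one of them is less than $K$. The ranking is *valid* if every $\gamma$ with $\rho(\gamma)>0$ passes.

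**Rule 1.** Take a valid ranking $\rho$. For each $\gamma$ with $\rho(\gamma)>0$, replace $\pi(\gamma)$ by its minimum with $2$, $1$ or $0$, according as $\rho(\gamma)<K$, $\rho(\gamma)=K$ or $\rho(\gamma)=\infty$.

### 6.2 The leaking rule

An outcome $\alpha$ is *losing* if $\pi_\alpha(\infty)<\infty$. Equivalently, it contains a letter with estimate 0 that has no letter with estimate 3 above it. For $M>0$, let $e_M(\alpha)=-M$ if $\alpha$ is losing, and $e_M(\alpha)=1$ otherwise.

**Rule 2.** If $\gamma_0$ is $(N,e_M)$-leaky for some $N\subseteq\pi^{-1}(1)$ and some $M>0$, set $\pi(\gamma_0)=0$.

Neither rule refers to the numerical values of the game. Together they determine the grades.

**Lemma 15 (Proof in Appendix D.1).** *Both rules turn estimates into estimates.*

**Lemma 16 (Proof in Appendix D.2).** *If an estimate differs from the grade at some symbol, then one of the rules strictly lowers it at some symbol.*

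**Theorem 17 (Proof in Appendix D.3).** *Given a stack game and a stack $w$, deciding whether $\chi(w)=1$ is in PSPACE. The problem is in NP ∩ coNP for turn-based games, and in P for games with one player.*

Termination is the special case of reachability where a target lies at the bottom of the stack. By [10], the concurrent problem is therefore at least as hard as the square-root sum problem.

## 7 Conclusion

Each value slice of a stack game can be represented by finitely many game forms in fixed environments, and bounds checked on them assemble into bounds for the whole game. Table 2 summarizes the consequences.

| Games | Is the value 1? | Approximate value and strategies |
|---|---|---|
| One player | P | computable |
| Turn-based | NP ∩ coNP | computable |
| Concurrent | PSPACE | computable |

*Table 2. Reachability in stack games.*

Two questions remain. The proof of Theorem 12 is by contradiction and gives no bound on the size of the certificates, so Theorem 13 comes with no complexity bound. We also do not know whether the value can be compared exactly with a rational strictly between 0 and 1.

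# Technical appendix

We use the following published results.

- **(R1)** The first-order theory of the reals is decidable. A non-empty set defined in it with rational coefficients contains a computable algebraic point. Sentences with a fixed number of quantifier alternations can be decided in polynomial space [2, 16].
- **(R2)** First-order definable sets are semi-algebraic, and a semi-algebraic family of non-empty sets has a semi-algebraic selection. A semi-algebraic function on $(0,x_0)$ is given near 0 by a convergent Puiseux series [2].
- **(R3)** In a turn-based stack game where Player A wants to empty the stack, the values of the symbols form the least fixed point in $[0,1]^\Gamma$ of $s\mapsto(\mathrm{val}_\gamma(\alpha\mapsto s_\alpha))_\gamma$. Deciding whether such a value is 1 is in NP ∩ coNP, and in P with one player [11].

## A Proof of Proposition 4

The operator $\Phi$ maps families to families. It is monotone and continuous for uniform convergence. The families $f^n=\Phi^n(0)$ increase and are 1-Lipschitz, so they converge uniformly to a fixed point $f$. By induction, each $f^n$ lies below every bound, and hence so does $f$.

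By backward induction, $\chi_{n+1}(\gamma w)=\mathrm{val}_\gamma(\alpha\mapsto\chi_n(\alpha w))$ for $\gamma\notin T$. The increasing limit $\chi_\infty$ satisfies the same equation without indices, and Player A can guarantee it up to any error.

Let $V:\Gamma^*\to[0,1]$ equal 1 on $T\Gamma^*$ and satisfy $\mathrm{val}_\gamma(\alpha\mapsto V(\alpha w))\le V(\gamma w)$ for $\gamma\notin T$. If Player B plays optimally in these matrix games, then $V$ is a supermartingale along the play, so he holds Player A to $V$. Taking $V=\chi_\infty$ shows that the value $\chi$ exists and equals $\chi_\infty$. Taking $V(w)=g_w(0)$ gives the claim about bounds, and in particular $\chi(w)\le f_w(0)$.

For the converse, we show by induction on $n$ that $u\le\chi(w)$ implies $f^n_\gamma(u)\le\chi(\gamma w)$. This is clear if $n=0$ or $\gamma\in T$. Applying the induction hypothesis to each letter of $\alpha$ gives $f^n_\alpha(u)\le\chi(\alpha w)$. Applying $\mathrm{val}_\gamma$ then gives $f^{n+1}_\gamma(u)\le\chi(\gamma w)$. Thus $f_\gamma(\chi(w))\le\chi(\gamma w)$, and $f_w(0)\le\chi(w)$ follows by induction on $|w|$. ∎

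## B Proofs from Section 4

### B.1 Proof of Lemma 7

Let $\varphi(v)=\lambda v+\mu$ with $\lambda>0$, $\mu\ge0$ and $\lambda+\mu\ge1$. Define maps $[0,1]\to[0,1]$ by $\bar\varphi=\min(1,\varphi)$ and $\sigma=\max(0,\varphi^{-1})$. They satisfy $\sigma\circ\bar\varphi\le\mathrm{id}\le\bar\varphi\circ\sigma$.

For a bound $g$, define a family by $g^\varphi_\gamma=\bar\varphi\circ g_\gamma\circ\sigma$. The two inequalities give $g^\varphi_\alpha\le\bar\varphi\circ g_\alpha\circ\sigma$ for all $\alpha\in O$. Since $\mathrm{val}(\bar\varphi\circ z)\le\bar\varphi(\mathrm{val}\,z)$ and $\bar\varphi(1)=1$, the family $g^\varphi$ is a bound. It is semi-algebraic if $g$ is.

It follows that $f\le f^\varphi$. Also $h\le g^\varphi$ for all $g\in\mathcal S$, so $h\le h^\varphi$. Hence, for $k\in\{f,h\}$,
$$k_\gamma(\varphi(u))\le\varphi(k_\gamma(u))\qquad\text{whenever }\varphi(u)\le1.\tag{3}$$
This also holds, trivially, for the constant map $\varphi=1$. Taking $\varphi(v)=v+u(1-v)$ and evaluating (3) at 0 gives item 1.

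For item 2, first consider a letter $\beta$ with $k_\beta(u)\ne u$. There are three cases.

- If $u+\omega>1$, then $k_\beta(1)\le k_\beta(u)+1-u<k_\beta(u)+\omega$.
- If $u+\omega\le1$ and $k_\beta(u)>u$, apply (3) with $\varphi(v)=v+\omega\frac{1-v}{1-u}$.
- If $u+\omega\le 1$ and $k_\beta(u)<u$, apply (3) with $\varphi(v)=(1+\omega/u)v$.

In each case $k_\beta(u+\omega)<k_\beta(u)+\omega$.

Now let $\alpha=\beta\delta$. If $k_\delta(u)\ne u$, the strict inequality for $\delta$ is preserved by the non-decreasing 1-Lipschitz map $k_\beta$. Otherwise $k_\delta(u)=u$ and $k_\beta(u)\ne u$, so $k_\alpha(u+\omega)\le k_\beta(u+\omega)<k_\beta(u)+\omega=k_\alpha(u)+\omega$. ∎

### B.2 Proof of Lemma 8

We may assume $x\le1$. If $h_\delta(x)\ne x$, Lemma 7(2) gives a strict inequality for $h$, so any $g\in\mathcal S$ close enough to $h$ works.

Suppose that $h_\delta(x)=x$. For each $\gamma$, let $a_\gamma=\min\{u:h_\gamma(u)\le u\}$, so that $a_\delta\le x$. Take $g\in\mathcal S$. Let $g'$ be obtained by applying the point patches $(\gamma,a_\gamma+\omega,a_\gamma+\omega)$ for all $\gamma$ with $a_\gamma+\omega<1$. None of these symbols is a target. For all $\beta$ and $u$, we have
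$$g'_\beta(u)\le\max(u,a_\beta+\omega).\tag{4}$$

Fix a patched symbol $\gamma$ and put $t=a_\gamma+\omega$. We claim that, if $g$ is close enough to $h$, then $g'_\alpha(t)\le h_\alpha(a_\gamma)+\omega$ for all $\alpha\in O$.

- Suppose that every letter $\beta$ of $\alpha$ satisfies $h_\beta(a_\gamma)=a_\gamma$. Then $a_\beta\le a_\gamma$ for these letters, and (4) gives $g'_\alpha(t)\le t=h_\alpha(a_\gamma)+\omega$.
- Otherwise $h_\alpha(t)<h_\alpha(a_\gamma)+\omega$ by Lemma 7(2). Since $g'_\alpha\le g_\alpha$, the claim holds for $g$ close enough to $h$.

There are finitely many pairs $(\gamma,\alpha)$, so one $g$ serves for all of them. Applying $\mathrm{val}_\gamma$ gives $\Phi(g')_\gamma(t)\le h_\gamma(a_\gamma)+\omega\le t$. By Lemma 6, $g'\in\mathcal S$. By (4), $g'_\delta(x+\omega)\le x+\omega=h_\delta(x)+\omega$. ∎

### B.3 Proof of Lemma 10

Let $x>0$ satisfy $a+\mu x\le1$. For $\gamma\in N$, define
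$$s_\gamma=\min_{0\le y\le\mu x}\frac{f_\gamma(a+y)-a+x}{y+x}.$$
Since $a\le f_\gamma(a+y)\le a+y$, we have $s_\gamma\in(0,1]$. The hypothesis on $\gamma_0$ gives $s_{\gamma_0}<1$. Each $f_\gamma$ with $\gamma\in N$ maps $[a,a+\mu x]$ into itself. By composition, every loop $\alpha$ therefore satisfies
$$f_\alpha(a+y)-a+x\ge s_\alpha(y+x)\qquad(0\le y\le\mu x).$$

Fix $\gamma\in N$. Let $y$ attain the minimum that defines $s_\gamma$, and put $\theta=x/(x+y)\in[1-\mu,1]$. Since $f=\Phi(f)$,
$$x\,s_\gamma=\mathrm{val}_\gamma\Big(\alpha\mapsto\theta\,\big(f_\alpha(a+y)-a+x\big)\Big).$$
The entry of a loop $\alpha$ is at least $x\,s_\alpha$. The entry of an exit $\alpha$ is at least $\theta(f_\alpha(a)-a)\ge f_\alpha(a)-a-\mu$. Monotonicity of $\mathrm{val}_\gamma$ gives (1). ∎

### B.4 Proof of Lemma 11

The set of pairs $(x,s)$ with $x>0$, $s_{\gamma_0}<1$ and (1) is semi-algebraic. Its projection on $x$ accumulates at 0, so it contains an interval $(0,x_0)$. By (R2), there is a semi-algebraic selection $x\mapsto s(x)$. Put $d_\gamma(x)=x(1-s_\gamma(x))\in[0,x]$ and $d_\gamma(0)=0$.

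After shrinking $x_0$, each $d_\gamma$ is either zero or a Puiseux series with leading term $Cx^m$, where $C>0$ and $m\ge1$. In the second case $d'_\gamma(x)\sim Cmx^{m-1}$. Shrinking $x_0$ again, we find $L\ge1$ such that
$$0\le d'_\gamma(x')\le L\,d_\gamma(x)/x\le L\qquad(\gamma\in N,\ 0<x'\le x<x_0).\tag{5}$$

Let $\kappa_0=x_0/2$. Given $\kappa$, $c$ and $g$ as in the statement, define for each $\gamma\in N$ a patch on $[c,c+\kappa]$ by
$$q_\gamma(c+y)=c+y-d_\gamma(y/L).$$
By (5), it is non-decreasing and 1-Lipschitz, and it maps $[c,c+\kappa]$ into itself. Let $g'$ be obtained by applying these patches to $g$.

Fix $y\in(0,\kappa]$, and write $x=y/L$ and $s=s(x)$. We claim that
$$g'_\alpha(c+y)\le c+y-x+\begin{cases}x\,s_\alpha&\text{if $\alpha$ is a loop,}\\ e(\alpha)&\text{if $\alpha$ is an exit.}\end{cases}\tag{6}$$
For an exit, $g'_\alpha(c+y)\le g_\alpha(c+\kappa)\le c+e(\alpha)$, and $y\ge x$. For loops of length at most 1, (6) is immediate.

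For a loop $\beta\delta$, put $x'=x-d_\delta(x)/L\in[0,x]$, so that $q_\delta(c+y)=c+Lx'$. By (5), $d_\beta(x')\ge d_\beta(x)-d_\beta(x)d_\delta(x)/x$. Hence
$$\begin{aligned}q_\beta(q_\delta(c+y))&=c+y-d_\delta(x)-d_\beta(x')\\&\le c+y-d_\delta(x)-d_\beta(x)+d_\beta(x)d_\delta(x)/x\\&=c+y-x+x\,s_\beta s_\delta.\end{aligned}$$
This proves (6).

By (1) and (6), $\Phi(g')_\gamma(c+y)\le c+y-x+x\,s_\gamma=q_\gamma(c+y)$ for $\gamma\in N$. The case $y=0$ follows by continuity. By Lemma 6, $g'$ is a bound. Finally, $g'_{\gamma_0}(c+\kappa)\le c+\kappa-d_{\gamma_0}(\kappa/L)<c+\kappa$. ∎

## C Proofs from Section 5

### C.1 Proof of Theorem 12

For $\eta\in[0,1]$, let $\psi_\eta(u)=u+\eta\sqrt{1+u}$. Call $\eta$ *admissible* if
$$h_\gamma(\psi_\eta(y))\le\psi_\eta(f_\gamma(y))\qquad\text{for all }\gamma\in\Gamma,\ y\in[0,1].$$
The admissible numbers form a closed set, which contains 1 because $\psi_1\ge1$. Let $\eta$ be the least of them. If $\eta=0$, then $h\le f$ and we are done.

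Assume that $\eta>0$ and write $\psi=\psi_\eta$. This map is increasing and strictly concave. By composition,
$$h_\alpha(\psi(y))\le\psi(f_\alpha(y))\qquad(\alpha\in O,\ y\in[0,1]).\tag{7}$$

**Step 1: a point of contact.** By minimality of $\eta$ and compactness, there are a symbol $\gamma_0$ and sequences $\eta_n\uparrow\eta$ and $y_n\to y_*$ such that
$$h_{\gamma_0}(\psi_{\eta_n}(y_n))>\psi_{\eta_n}(f_{\gamma_0}(y_n)).\tag{8}$$
Put $a=f_{\gamma_0}(y_*)$, $b=\psi(a)$ and $\lambda=\psi'(a)>0$. By (7) and (8),
$$h_{\gamma_0}(\psi(y_*))=b.\tag{9}$$
Thus $0<b\le1$, and $a<1$ because $\psi(1)>1$.

Define $P=P_a$ and $r_\gamma$ by (2), and let $N=\{\gamma\in P:r_\gamma=a\}$. Since $a<1$, continuity gives $f_\gamma(a)=a$ for $\gamma\in N$.

**Step 2: lowering the slice.** We show that there is $\omega>0$ with
$$h_\gamma(\psi(r_\gamma))\le b-\omega\quad(\gamma\in P\setminus N),\qquad h_\gamma(b-\omega)\le b-\omega\quad(\gamma\in N).\tag{10}$$

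Choose $\omega\in(0,b]$ small enough for the following finitely many conditions. The second can be met by strict concavity.

- If $\gamma\in P$ and $r_\gamma<a$, then $\psi(r_\gamma)+2\omega\le b$.
- If $\gamma\in P$, $\alpha\in O$ and $f_\alpha(r_\gamma)\ne a$, then $\psi(f_\alpha(r_\gamma))+3\omega\le b+\lambda(f_\alpha(r_\gamma)-a)$.

By Lemma 8 and closure of $\mathcal S$ under minima, there is $g\in\mathcal S$ with $\|g-h\|\le\omega$ and
$$g_\delta(\psi(r_\gamma)+\omega)\le h_\delta(\psi(r_\gamma))+\omega\qquad(\gamma\in P,\ \delta\in\Gamma).\tag{11}$$

Let $t_\gamma=b-\omega$ for $\gamma\in N$, and $t_\gamma=\psi(r_\gamma)+\omega$ for $\gamma\in P\setminus N$. In both cases $t_\gamma\le\psi(r_\gamma)+\omega$. By the first condition on $\omega$, $r_\gamma\le r_\beta$ implies $t_\gamma\le t_\beta$.

Let $g'$ be obtained from $g$ by applying the point patches $(\gamma,t_\gamma,b-\omega)$ for $\gamma\in P$. If $\gamma\in P$ and $f_\beta(r_\gamma)\le a$, then $\beta\in P$ and $r_\gamma\le r_\beta$. Therefore
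$$f_\beta(r_\gamma)\le a\ \Longrightarrow\ g'_\beta(t_\gamma)\le b-\omega.\tag{12}$$

We claim that, for all $\gamma\in P$ and $\alpha\in O$,
$$g'_\alpha(t_\gamma)\le b-\omega+\lambda(f_\alpha(r_\gamma)-a).\tag{13}$$
If $f_\alpha(r_\gamma)\ne a$, then (7) gives
$$g'_\alpha(t_\gamma)\le h_\alpha(\psi(r_\gamma))+2\omega\le\psi(f_\alpha(r_\gamma))+2\omega,$$
and (13) follows from the second condition on $\omega$. If $f_\alpha(r_\gamma)=a$, we distinguish cases by the length of $\alpha$.

- If $\alpha=\Lambda$, then $r_\gamma=a$, so $t_\gamma=b-\omega$.
- If $\alpha$ is a letter, (12) applies.
- If $\alpha=\beta\delta$, then $\beta\in P$ and $f_\delta(r_\gamma)\le r_\beta$. Because of the patch on $\beta$, it suffices to show $g'_\delta(t_\gamma)\le t_\beta$. For $\beta\in N$, this is (12) applied to $\delta$. For $\beta\notin N$, (11) and (7) give $g'_\delta(t_\gamma)\le\psi(f_\delta(r_\gamma))+\omega\le\psi(r_\beta)+\omega=t_\beta$.

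Applying $\mathrm{val}_\gamma$ to (13) gives $\Phi(g')_\gamma(t_\gamma)\le b-\omega+\lambda(f_\gamma(r_\gamma)-a)\le b-\omega$. By Lemma 6, $g'\in\mathcal S$. Hence $h\le g'$, which proves (10).

**Step 3: locating the contact.** We have $\gamma_0\in P$ and $y_*\le r_{\gamma_0}$. So (9) and the first half of (10) force $\gamma_0\in N$, and thus $\psi(y_*)\le b$. The second half of (10) gives
$$h_{\gamma_0}(u)\le\max(u,b-\omega)\qquad\text{for all }u.$$
With (9), this yields $y_*=a$ and $h_{\gamma_0}(b)=b$.

For large $n$ we have $\psi_{\eta_n}(y_n)\ge b-\omega$, so the left side of (8) is at most $\psi_{\eta_n}(y_n)$. Hence $f_{\gamma_0}(y_n)<y_n$. Since $y_n\to a$ and $u-f_{\gamma_0}(u)$ is non-decreasing, we obtain $f_{\gamma_0}(u)<u$ for all $u\in(a,1]$.

**Step 4: exits have slack.** We show that every $\alpha\in O\setminus N^*$ satisfies
$$h_\alpha(b)<b+\lambda(f_\alpha(a)-a).\tag{14}$$
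If $f_\alpha(a)\ne a$, this follows from (7) and strict concavity. Suppose that $f_\alpha(a)=a$ and write $\alpha=\beta\alpha'$. Then $\beta\in P$ and $f_{\alpha'}(a)\le r_\beta$.

- If $\beta\notin N$, then $h_{\alpha'}(b)\le\psi(r_\beta)$ by (7). So $h_\alpha(b)\le b-\omega$ by (10).
- If $\beta\in N$, then $\alpha'$ is a letter $\delta\notin N$ with $f_\delta(a)\le a$. So $\delta\in P\setminus N$ and $b\le\psi(r_\delta)$. Using both halves of (10), $h_\alpha(b)\le h_\beta(b-\omega)\le b-\omega$.

**Step 5: the contradiction.** Choose $\mu\in(0,1)$ such that the two sides of (14) differ by at least $3\lambda\mu$ for every exit. By Step 3 and Lemma 10, $\gamma_0$ is $(N,e)$-leaky for
$$e(\alpha)=\lambda\big(f_\alpha(a)-a-\mu\big).$$
Let $\kappa_0$ be given by Lemma 11. Put $\kappa=\min(\kappa_0,\lambda\mu,b)$ and $c=b-\kappa$. Take $g\in\mathcal S$ with $\|g-h\|\le\lambda\mu$. For every exit $\alpha$,
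$$g_\alpha(b)\le b+\lambda(f_\alpha(a)-a)-2\lambda\mu\le c+e(\alpha).$$
Lemma 11 provides $g'\in\mathcal S$ with $g'_{\gamma_0}(b)<b$. This contradicts $h_{\gamma_0}(b)=b$. ∎

### C.2 Proof of Theorem 13

For $n=1,2,\dots$, compute the rational $\chi_n(w)$ by backward induction. Then use (R1) to decide whether there is a bound $g$ such that:

- $g_w(0)\le\chi_n(w)+\varepsilon$;
- the graph of each $g_\gamma$ is a Boolean combination of at most $n$ polynomial inequalities of degree at most $n$.

This is a finite disjunction of first-order sentences, in which the coefficients are existentially quantified. We have $\chi_n(w)\to f_w(0)$ and $|g_w(0)-f_w(0)|\le|w|\cdot\|g-f\|$. So, by Theorem 12, the answer is eventually positive.

At that point, output $v=\chi_n(w)$. By Proposition 4, $v\le\chi(w)\le g_w(0)\le v+\varepsilon$. Player A plays optimally for the $n$-step game. Player B uses the strategy of Proposition 4 for a suitable $g$ with algebraic coefficients, which can be computed by (R1). ∎

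## D Proofs from Section 6

### D.1 Proof of Lemma 15

Let $\pi$ be an estimate, and put $\theta^\infty=0$. For all small enough $\theta\in(0,1)$,
$$f_\gamma(1-\theta^n)\le1-\theta^{\pi_\gamma(n)}\qquad(\gamma\in\Gamma,\ 1\le n\le\infty).\tag{15}$$
Indeed, if $\pi(\gamma)=0$ then $f_\gamma(1)<1$. If $\pi(\gamma)=1$ then $f_\gamma(u)\le u$ for $u$ near 1. If $\pi(\gamma)=2$ then $f_\gamma(0)<1$, and Lemma 7(1) applies. The case $\pi(\gamma)=3$ is trivial. We also take $\theta$ to be at most the least positive probability in the game divided by the largest number of columns.

**Rule 1.** Let $f'$ be obtained from $f$ by applying the point patches $(\gamma,1-\theta^{\rho(\gamma)},1-\theta^K)$ for all $\gamma$ with $\rho(\gamma)>0$. By (15) and composition,
$$f'_\alpha(1-\theta^n)\le1-\theta^{\pi^\rho_\alpha(n)}\qquad(\alpha\in O).$$
At a patched symbol $\gamma$, let Player B play uniformly on $B'$, and value each outcome $\alpha$ by $f'_\alpha(1-\theta^{\rho(\gamma)})$. In each row, one of two things happens. Either all possible outcomes are worth at most $1-\theta^K$, or an outcome of probability at least $\theta$ is worth at most $1-\theta^{K-1}$. In both cases the expectation is at most $1-\theta^K$.

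By Lemma 6, $f'$ is a bound, so $f_\gamma(1-\theta^{\rho(\gamma)})\le1-\theta^K$. In particular $f_\gamma(0)<1$, so the grade is at most 2. If $\rho(\gamma)=K$, then $f_\gamma(u)\le u$ for some $u<1$, so the grade is at most 1. If $\rho(\gamma)=\infty$, then $f_\gamma(1)<1$, so the grade is 0.

**Rule 2.** By (15), every losing outcome has $f_\alpha(1)<1$. Choose $t\in(0,1)$ with $f_\alpha(1)\le1-t-tM$ for all of them, and put $c=1-t$. Then $f_\alpha(1)\le c+t\,e_M(\alpha)$ for every exit $\alpha$.

The symbol $\gamma_0$ is $(N,t\,e_M)$-leaky. Lemma 11, with $g=f$ and $\kappa=\min(\kappa_0,t)$, gives $f_{\gamma_0}(c+\kappa)<c+\kappa$. Since $f_{\gamma_0}$ is 1-Lipschitz, $f_{\gamma_0}(1)<1$. ∎

### D.2 Proof of Lemma 16

For each symbol, define
$$m_\gamma=\begin{cases}1&\text{if }\pi(\gamma)=0,\\ \max\{u:f_\gamma(u)\ge u\}&\text{if }\pi(\gamma)=1,\\ \min\{u:f_\gamma(u)\le u\}&\text{if }\pi(\gamma)=2,\\ f_\gamma(0)&\text{if }\pi(\gamma)=3.\end{cases}$$
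Then $m_\gamma=1$ exactly when $\pi(\gamma)$ is the grade of $\gamma$. So $a=\min_\gamma m_\gamma<1$. The choice of $a$ gives three facts.

- **(F1)** If $\pi(\gamma)\ge1$, then $f_\gamma(u)\ge u$ for all $u\le a$.
- **(F2)** If $\pi(\gamma)\ge2$, then $f_\gamma(u)>u$ for all $u<a$.
- **(F3)** If $\pi(\gamma)=3$, then $f_\gamma\ge a$.

**A valid ranking from the slice of $a$.** Define $P_a$ and $r_\gamma$ by (2). The set
$$U=\{f_\alpha(r_\gamma):\gamma\in P_a,\ \alpha\in O\}$$
has fewer than $K$ elements, and it contains every $r_\gamma$. Let $\nu$ map $U\cap[0,a)$ strictly increasingly into $\{1,\dots,K-1\}$. Put $\nu(a)=K$, and $\nu(u)=\infty$ for $u>a$. Let $\rho(\gamma)=\nu(r_\gamma)$ on $P_a$, and $\rho(\gamma)=0$ elsewhere.

We claim that $\pi^\rho_\delta(\nu(u))\le\nu(f_\delta(u))$ whenever $u$ and $f_\delta(u)$ belong to $U$.

- If $f_\delta(u)>a$, there is nothing to prove.
- If $f_\delta(u)=a$, then $\delta\in P_a$ and $u\le r_\delta$. So $\nu(u)\le\rho(\delta)$, and the left side is at most $K$.
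- If $f_\delta(u)<a$, then $\pi(\delta)\ne3$ by (F3). If $\pi(\delta)=0$, the left side is 1. Otherwise $f_\delta(a)\ge a$ by (F1), so $u<a$. The claim then follows from (F1) when $\pi(\delta)=1$, and from (F2) when $\pi(\delta)=2$.

By composition, $\pi^\rho_\alpha(\rho(\gamma))\le\nu(f_\alpha(r_\gamma))$ for all $\gamma\in P_a$ and $\alpha\in O$.

For $\gamma\in P_a$, let $B'$ be the support of an optimal GF-strategy of Player B for $\alpha\mapsto f_\alpha(r_\gamma)$. Against it, each row has expectation at most $a$. So either some possible outcome is worth less than $a$, or all of them are worth exactly $a$. Hence $\gamma$ passes, and $\rho$ is valid.

**If this ranking does not lower $\pi$, Rule 2 does.** Suppose that Rule 1 with $\rho$ leaves $\pi$ unchanged. Then:

- **(G3)** If $\pi(\gamma)=3$, then $\gamma\notin P_a$, that is, $f_\gamma(0)>a$.
- **(G2)** If $\pi(\gamma)=2$, then $\rho(\gamma)<K$, so $f_\gamma(a)>a$.
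- **(G1)** If $\pi(\gamma)=1$, then $\rho(\gamma)\ne\infty$, so $f_\gamma(u)>a$ for all $u>a$.

By (G2) and (G3), the minimum $a$ is attained at a symbol $\gamma_0$ with $\pi(\gamma_0)=1$. It satisfies $f_{\gamma_0}(a)=a$, and $f_{\gamma_0}(u)<u$ for $u>a$. Let
$$N=\{\gamma:\pi(\gamma)=1\text{ and }f_\gamma(a)=a\}.$$

Every exit $\alpha$ that is not losing satisfies $f_\alpha(a)>a$. If its first letter has estimate 3, this is (G3). Otherwise all its letters have positive estimate. By (F1) and (G1)–(G3), each of these letters maps $[a,1]$ into itself and $(a,1]$ into itself. A letter outside $N$ also maps $a$ into $(a,1]$, and $\alpha$ contains such a letter.

Choose $\mu\in(0,1)$ with $f_\alpha(a)-a\ge2\mu$ for all these exits. By Lemma 10, $\gamma_0$ is $(N,e)$-leaky for $e(\alpha)=f_\alpha(a)-a-\mu$. This valuation is at least $\mu$ on exits that are not losing, and at least $-2$ on losing exits. So $e\ge\mu\,e_M$ for $M=2/\mu$. Thus $\gamma_0$ is $(N,e_M)$-leaky, and Rule 2 lowers $\pi(\gamma_0)$. ∎

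### D.3 Proof of Theorem 17

Start from $\pi=3$ and apply the rules as long as one of them lowers $\pi$. By Lemmas 15 and 16, we reach the grades after at most $3|\Gamma|$ rounds. The grades determine whether $\chi(w)=1$. It remains to implement one round.

**Rule 1 takes polynomial time.** To test whether $\gamma$ passes, start with all columns in $B'$. Whenever a row has no number below $K$, delete the columns that contribute a number above $K$ in that row. No column of a suitable set is ever deleted. So $\gamma$ passes exactly when this process stabilizes on a non-empty set.

Now start from the ranking that is $\infty$ outside $T$. While some symbol of positive rank fails, lower its rank by one position in the order $0<1<\dots<K<\infty$. Increasing a ranking can only decrease the maps $\pi^\rho$, and the condition on rows is preserved when the numbers decrease. So if the current ranking dominates a valid ranking and agrees with it at a symbol of positive rank, that symbol passes. The process therefore ends with the greatest valid ranking, which lowers $\pi$ at least as much as any other.

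**Rule 2 takes polynomial space.** Enumerate $N$ and $\gamma_0$. The condition to check is
$$\exists M>0\ \ \forall x_0>0\ \ \exists x\in(0,x_0)\ \ \exists s\ \ \exists(\tau_\gamma)_{\gamma\in N}:\quad s_{\gamma_0}<1\text{ and the }\tau_\gamma\text{ witness (1)},$$
where $s\in[0,1]^N$ and $\tau_\gamma$ is a GF-strategy of Player B. This sentence has polynomial size and a fixed number of alternations, so (R1) applies.

**Rule 2 in turn-based games.** Given $N\subseteq\pi^{-1}(1)$, call a column *good for $N$* if each of its cells either gives positive probability to a losing outcome or is supported on $N^*$. Losing outcomes are exits for every such $N$. A column that is good for $N$ remains good for larger sets. So there is a greatest $\hat N\subseteq\pi^{-1}(1)$ in which every symbol has a good column, and it can be computed in polynomial time.

Consider the termination game on $\hat N$ that keeps only the columns good for $\hat N$. In it, every cell that gives positive probability to a losing outcome is redirected to a new symbol that never terminates. Let $\hat s$ be its vector of values. We show that Rule 2 applies to $\gamma_0$ if and only if $\gamma_0\in\hat N$ and $\hat s_{\gamma_0}<1$.

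Suppose that $\gamma_0\in\hat N$ and $\hat s_{\gamma_0}<1$. For $M$ large and $x\le1$, every cell with a losing outcome has non-positive payoff in (1). So $\hat s$ satisfies (1) for $(\hat N,e_M)$, and Rule 2 applies.

Conversely, suppose that $\gamma_0$ is $(N,e_M)$-leaky. In a turn-based game form, Player B has a pure optimal action. So one choice of columns witnesses (1) for arbitrarily small $x$. A cell that has an exit but no losing outcome has a payoff bounded below by a positive constant, which violates (1) for small $x$. Hence the chosen columns are good for $N$, and $N\subseteq\hat N$. Extend a corresponding solution $s$ by 1 on $\hat N\setminus N$ and by 0 on the new symbol. The result is a pre-fixed point of the termination system, so $\hat s_{\gamma_0}\le s_{\gamma_0}<1$ by (R3).

The termination game is turn-based, and it has one player if the original game does. By (R3), the whole procedure runs in polynomial time in the one-player case. In the turn-based case it runs in polynomial time with an oracle in NP ∩ coNP, so the problem itself is in NP ∩ coNP. ∎
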